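# Anderson localization at arbitrarily strong kicks in a three dimensional kicked rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the insulating phase of the deterministic three dimensional (3d) kicked rotor. Numerical work places its Anderson transition at $k_c\approx2.3$, close to the value for random kinetic phases, and suggests that special periods can shift it. We prove that the shift is unbounded. If the periods exceed multiples of $2\pi$ by amounts of order $h$, then outside a set of periods smaller than any prescribed power of $h$ one has $k_c\ge c\,h^{-1}\log^{-8}(1/h)$. For almost every kicking strength below this value the spectrum is pure point, the eigenstates decay exponentially and the energy stays bounded. For every such strength the energy grows at most like a power of $\log t$. The range of this last bound is optimal up to the logarithmic factor. As a consequence $k_c$ has a power law tail along the families of periods used in the simulations. The proof works in any dimension and uses no randomness assumption. We do not prove that a metallic phase exists.

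---

The kicked rotor [1] is the standard example of a system in which interference stops classical chaotic diffusion. In $d$ dimensions and in the momentum basis, its evolution over one period is

$$U=e^{-i(Q(n)+y\cdot n)}\,e^{-ikV(q)},\qquad Q(n)=\tfrac12\sum_{i=1}^d\tau_in_i^2,\qquad n\in\mathbb Z^d. \tag{1}$$

Here $k$ is the kicking strength, the $\tau_i$ are the periods and $y\in\mathbb R^d$ fixes the quasimomentum. Fishman, Grempel and Prange [2] related Eq. (1) to an Anderson model with a pseudo-random potential.

In one dimension this picture has rigorous support. Bourgain [3] proved localization for weak kicks and most parameters. Shi and Wen [4] recently proved it at every coupling for the nearest neighbor version of the model of Ref. [2], and Jian, Shi and Yan [5] treated bounded monotone potentials with quadratic phases. All these results concern the lattice $\mathbb Z$.

In three dimensions a metal-insulator transition is expected. It has been observed, and described by a field theory, in a 1d rotor with quasiperiodic modulation [6]. For the 3d Anderson model with independent site energies, a proof of extended states has recently appeared [7]. For Eq. (1) with coupled rotors the evidence is numerical [8,9], and we know of no published proof of either phase.

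Wang and García-García [8] simulated the case

$$d=3,\qquad y=0,\qquad V=\cos q_1\cos q_2\cos q_3. \tag{2}$$

They found $k_c\approx2.3$ for their periods and $k_c\approx2.4$ for random kinetic phases, but they also reported $k_c\approx3.3$ for one particular triple. They left open how large the effect of the periods is, and how likely it is to enhance localization.

In this paper we show that a) the model (2) has an insulating phase, b) for suitable periods this phase extends to arbitrarily large $k$, and c) along the families of Ref. [8] the frequency of such periods decays only as a power of $k$, up to logarithms.

The mechanism is the following. Near a principal resonance the detuning $h$ acts as Planck's constant, and $kh$ is the classical kick [10]. For small $kh$ the classical momentum can still drift by Arnold diffusion, but only very slowly [11]. It has long been argued that quantum effects can stop this drift [12], and numerical work shows that they do not always do so [13]. We prove that they stop it forever when $kh\lesssim\log^{-(2d+2)}(1/h)$.

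Several ingredients are borrowed. The first step combines Lochak's periodic averaging [14] with a truncated Floquet–Magnus expansion, as in the theory of prethermalization [15]. The elimination of resonances at separated scales is Bourgain's strategy for quasiperiodic operators on $\mathbb Z^d$ [16]. Our version for quadratic phases uses a quantitative form of an argument on tame moving sets [17]. Double resonances are removed by varying the period, as in Refs. [4,5], and the use of local maxima of eigenstates is in the spirit of Ref. [18].

We begin with precise statements and two elementary properties of Eq. (1).

### Main results and basic properties of the evolution operator

Throughout, $V$ is a real trigonometric polynomial of degree at most $\ell_0$ in each variable, and $|\cdot|$ is the maximum norm. We write $\langle p^2(t)\rangle=\|\,|n|\,U^t\delta_0\|^2$.

We call $U$ *localized* if it has an orthonormal basis of exponentially decaying eigenvectors and $\sup_t\|\,|n|^jU^t\delta_x\|<\infty$ for all $j$ and $x$. The edge of the insulating phase is

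$$k_c(\tau)=\sup\{k_0:\ U\text{ at }y=0\text{ is localized for almost every }k\in[0,k_0]\}.$$

**Theorem 1.** *Fix $d$, $V$, $a\in(0,\infty)^d$, $\Gamma>1$ and $\nu\ge2$. There are $A,C_0,h_0>0$ such that the following holds for $0<h<h_0$, with*

$$\kappa=h^{-1}\big(A\log(1/h)\big)^{-(2d+2)}.$$

*For every segment $\tau(s)=\tau^0+sa$, $0\le s\le1$, there is a set $\mathcal E\subset[0,1]$ of measure at most $h^\nu$ with the properties below. Let $\Omega$ be the set of $s\notin\mathcal E$ for which $\tau(s)\in2\pi\mathbb Z^d+[h,\Gamma h]^d$.*

*a) For all $s\in\Omega$, all $y$, all $k\in[0,\kappa]$ and all $t\ge0$,*

$$\langle p^2(t)\rangle\le\big(h^{-1}+\log(t+1)\big)^{C_0}. \tag{3}$$

*b) For every $y$, $U$ is localized for almost every $(s,k)\in\Omega\times[0,\kappa]$. Each eigenvector obeys $|\psi(n)|\le C_\psi e^{-h|n|/2}$. In particular $k_c(\tau(s))\ge\kappa$ for almost every $s\in\Omega$.*

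The next result shows that Eq. (3) fails at kicking strengths of order $1/h$.

**Theorem 2.** *Consider the model (2) with $\tau=sa$ and $k=K/s$. Let $K>2\pi/a_1$ be close enough to $2\pi/a_1$ and outside a countable set. For every $\nu$ there is $c>0$ such that, for all small $s>0$,*

$$\langle p^2(t)\rangle\ge c\,s^{-1/2}t^2,\qquad 1\le t\le s^{-\nu}.$$

In the proof of Theorem 1, the constants $C,c>0$ depend only on $d,V,a,\Gamma$, and $h$ is small once all other parameters are fixed. The symbol $O(h^\infty)$ denotes a quantity smaller than every power of $h$.

*Locality.* Let $\varphi$ be a real $\epsilon$-Lipschitz function on $\mathbb Z^d$, with $\epsilon\le1$. Then $\|e^\varphi Ve^{-\varphi}-V\|\le C\epsilon$. Let $\mathcal P$ be a product of diagonal unitaries and of factors $e^{-iu_jV_j}$ with $\sum|u_j|\le u$. Each $V_j$ may be a translate of $V$ in $q$, or its restriction to a box. Gronwall's inequality gives

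$$\|e^\varphi\mathcal Pe^{-\varphi}\|\le e^{C\epsilon u},\qquad \|1_X\mathcal P1_Y\|\le e^{Cu-\operatorname{dist}(X,Y)}. \tag{4}$$

In particular $U$ acts on polynomially bounded sequences.

*Covariance.* Moving the origin to $x$ multiplies $U$ by a phase and replaces $y_i$ by $y_i+\tau_ix_i$. A statement proved at the origin for all phases and all $y$ therefore holds at every site. Adding $2\pi$ to $\tau_i$ is the same as adding $\pi$ to $y_i$.

## I. Lower bound on the critical strength $k_c$

We first construct an almost conserved momentum cutoff. We then show that, for most periods, every site is surrounded by a shell free of resonances. These two facts start and sustain an induction on the length scale.

### A. An almost conserved cutoff

Let $\Lambda_L(x)=\{n:|n-x|\le L\}$.

**Proposition 1.** *Given $\nu'>0$, the following holds if $A$ is large and $h$ is small. For $\tau\in2\pi\mathbb Z^d+[h,\Gamma h]^d$, any $y$ and $0\le k\le\kappa$, there is a self-adjoint contraction $\Phi$, supported in $\Lambda_{1/h}(0)$, such that*

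$$\|[U,\Phi]\|\le h^{\nu'},\qquad\|\Phi\delta_0-\delta_0\|\le h^{\nu'}.$$

*Proof.* By covariance we may assume $\tau\in[h,\Gamma h]^d$.

*Step 1: a periodic frame.* Put $N=\lfloor A\log(1/h)\rfloor$. Dirichlet's theorem gives an integer $1\le m\le N^d$ and a vector $\omega\in(2\pi/m)\mathbb Z^d$ with $|y-\omega|\le r:=2\pi/(mN)$. Set $R=r/h$ and $E=hR^2$. The choice of $\kappa$ implies

$$k\le E,\qquad k/R\le r,\qquad mk\le2\pi R/N,\qquad h^{-9/10}\le R\le2\pi/(hN).$$

Let $p_i=n_i+(y_i-\omega_i)/\tau_i$ and $T=\frac12\sum\tau_ip_i^2$. Then $Q(n)+y\cdot n$ equals $T+\omega\cdot n$ up to a constant. Since $e^{-im\omega\cdot n}=1$, we have, up to a phase,

$$U^m=\prod_{j=1}^me^{-iT}e^{-ikV_j}, \tag{5}$$

where the $V_j$ are translates of $V$.

Let $\|V\|_1$ be the sum of the moduli of the Fourier coefficients of $V$. Put $E_*=(d\Gamma+\|V\|_1+1)E$, and let $P_j$ project on $\{T\le jE_*\}$. Then $P_1\delta_0=\delta_0$. Choose $\rho=CR$ so that $\{T\le30E_*\}\subset\{|p|\le\rho\}$. For $1\le j<30$, the sets $\{T\le jE_*\}$ and $\{T>(j+1)E_*\}$ are at distance at least $cR$. By Eq. (4), the matrix block of $U^i$ between them is $O(h^\infty)$ for $|i|\le m$.

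*Step 2: nested commutators.* For a finite sum $F=\sum f_{\ell\alpha}e^{i\ell\cdot q}p^\alpha$, put $\|F\|_*=\sum|f_{\ell\alpha}|\rho^{\alpha_1+\dots+\alpha_d}$. Let $M=\lfloor c_1N\rfloor$, with $c_1$ a small constant fixed below.

Consider a nested commutator $[x_1,[x_2,\dots,x_j]]$ of $j\le M+1$ letters taken from $T,kV_1,\dots,kV_m$. It has frequencies $|\ell|\le j\ell_0$ and degree at most $j+1$ in $p$. We claim that its norm obeys

$$\|F\|_*\le CE\,(CMr)^{j-1}. \tag{6}$$

A single letter has norm at most $CE$. For the induction we use

$$[T,e^{i\ell\cdot q}f]=e^{i\ell\cdot q}\big(T(p+\ell)-T(p)\big)f,\qquad [e^{i\ell'\cdot q},e^{i\ell\cdot q}f]=e^{i(\ell+\ell')\cdot q}\big(f(p)-f(p+\ell')\big).$$

By the first identity, a commutator with $T$ multiplies the norm by at most $Ch|\ell|(\rho+|\ell|)\le CMr$. By the second, a commutator with $kV_j$ multiplies it by at most $Ck[(1+\ell_0/\rho)^{M+2}-1]\le CMk/R\le CMr$. This proves Eq. (6).

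*Step 3: an effective Hamiltonian.* Let $\sum_jZ_j$ be the formal Baker–Campbell–Hausdorff logarithm of the product of $2m$ exponentials in Eq. (5). The sum of the moduli of the coefficients of the words in $Z_j$ is at most the coefficient of $t^j$ in $-\log(2-e^{2mt})$. Evaluating at $t=1/(4m)$ bounds it by $2(4m)^j$. By Dynkin's theorem, the same bound holds when $Z_j$ is written in nested commutators.

Define the symmetric operator $\hat H=\frac im\sum_{j\le M}Z_j$. Its first term is $T+\frac km\sum V_j$. Since $Mmr\le2\pi c_1$, Eq. (6) gives $\|\hat H-T\|_*\le E_*$ for small $c_1$.

Conjugate $\hat H$ by the $2m$ exponentials, one after another. Each time, use Taylor's formula with integral remainder and stop at commutators of length $M+1$. This is legitimate on rapidly decaying sequences. The terms of length at most $M$ add up to $\hat H$, because the formal logarithm commutes with the product.

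The remainder is an integral combination of operators $\mathcal P^{-1}F\mathcal P$. Here $F$ is a nested commutator of length $M+1$ and $\mathcal P$ is a partial product of Eq. (5). The total weight is at most

$$\frac1m\sum_{j\le M}2(4m)^j\frac{(2m)^{M+1-j}}{(M+1-j)!}\le C(4m)^M.$$

Put $\varphi=(M+2)\log\max(1,|p|/\rho)$. Then $\|Fe^{-\varphi}\|\le\|F\|_*$, and $\varphi$ vanishes on the range of $P_{20}$. The Lipschitz constant of $\varphi$ is at most $CM/R$ and $mk\le2\pi R/N$, so Eq. (4) gives $\|e^\varphi\mathcal PP_{20}\|\le C$. For small $c_1$ we conclude that

$$\|[\hat H,U^m]P_{20}\|\le CE\,(CMmr)^M\le Ee^{-M}. \tag{7}$$

The constant $c_1$ does not depend on $A$.

*Step 4: a spectral projection.* Let $H=P_{20}\hat HP_{20}$, a Hermitian matrix of size at most $h^{-d}$. Its spectrum has a gap of length at least $h^dE_*$ inside $[5E_*,7E_*]$. Let $\Pi$ be the spectral projection below this gap, extended by zero.

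The hopping range of $H-T$ is at most $M\ell_0$, and over this distance $T$ changes by at most $CMhR$. Hence $\|e^{uT}(H-T)e^{-uT}\|\le2E_*$ for $|u|\le u_0:=c/(MhR)$. By Gronwall's inequality, $e^{u_0T}e^{-u_0H}$ and its inverse have norm at most $e^{2u_0E_*}$. Therefore

$$\|(1-P_{10})\Pi\|\le e^{(-10+2+7)u_0E_*},\qquad \|(1-\Pi)P_2\|\le e^{(-5+2+2)u_0E_*}. \tag{8}$$

Both are $O(h^\infty)$, since $u_0E_*\ge cR/M$.

It follows that $(1-P_{20})U^m\Pi$ and $(1-P_{20})\hat H\Pi$ are $O(h^\infty)$. For $X=(P_{20}-\Pi)U^m\Pi$, Eq. (7) then gives

$$\|HX-XH\|\le Ee^{-M}+O(h^\infty).$$

The two copies of $H$ act on opposite sides of the gap, so $\|X\|\le\|HX-XH\|/(h^dE_*)$. The two off-diagonal blocks of a unitary relative to a finite rank projection have equal norms. Thus $\|[U^m,\Pi]\|\le2h^{-d}e^{-M}$.

Finally let $\Phi_0=\frac1m\sum_{j=0}^{m-1}U^j\Pi U^{-j}$. The sum telescopes, so $\|[U,\Phi_0]\|\le\|[U^m,\Pi]\|$. By Eq. (8) and Step 1, $\Phi_0\delta_0=\delta_0+O(h^\infty)$. Since $R=o(1/h)$, compressing $\Phi_0$ to $\Lambda_{1/h}(0)$ changes it by $O(h^\infty)$. This compression is $\Phi$, and it suffices to take $c_1A>\nu'+d+1$. ∎

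### B. Elimination of resonances

Let $U_{L,x}$ be the unitary on $\ell^2(\Lambda_L(x))$ obtained from Eq. (1) by restricting $V$ to this box before exponentiating. Given a quasienergy $\theta$, we call $x$ *$L$-resonant* if $e^{i\theta}U_{L,x}$ has an eigenphase of modulus at most $L^{-\zeta}$. The exponent $\zeta$ is fixed in the next statement.

**Proposition 2.** *There is an integer $B\ge4$, depending only on $d$, such that the following holds with $\zeta=4B(d+5)$. For each large integer $L$ there is a set $\mathcal E_L\subset[0,1]$ of measure at most $1/L$. If $s\notin\mathcal E_L$, then for all $\theta$, $y$, $x$ and $k\in[0,L]$ there is $R\in[L^3,L^{B/2}]$ such that no site with $R\le|n-x|\le R^2$ is $L$-resonant.*

We use three standard facts about semialgebraic sets in a bounded number of variables [19]. The *complexity* $\mathcal C\ge2$ of such a set is the number of polynomials describing it times their maximal degree.

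a) A set obtained from it by a fixed first order formula has complexity at most $\mathcal C^{O(1)}$. This includes the graph of a selection from its nonempty fibers.

b) A semialgebraic subset of the line has $O(\mathcal C)$ components. A semialgebraic function of one variable is $C^1$ outside a finite set.

c) For nonempty $Z$, $\dim(\overline Z\setminus Z)<\dim Z$.

The exponents depend only on the number of variables and on the formula.

*Proof.* By covariance take $x=0$. Write $w=(\theta,y,k)$, and let $Y_0=[0,1]\times[0,2\pi]^{d+1}\times[0,L]$ be the range of $(s,w)$. It has dimension $d+3$. For a large integer $b$ put

$$R_i=L^{b^i},\qquad v_i=R_i^{1/2},\qquad\mathcal A_i=\{R_i\le|n|\le R_i^2\},\qquad B=2b^{d+4}.$$

We show that one of $\mathcal A_1,\dots,\mathcal A_{d+4}$ is free of resonances.

*Step 1: an algebraic model.* Let $Q_a(x)=\frac12\sum a_ix_i^2$. For $n\in\mathcal A_i$ and $\Lambda=\Lambda_L(n)$ we have

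$$e^{i\theta}U_{L,n}=D\,e^{-iu}e^{-ikV_\Lambda}.$$

Here $D$ is a constant diagonal unitary, and $u$ is diagonal with entries $sQ_a(x)+y\cdot x-\theta$, $x\in\Lambda$. Both exponents have norm at most $CR_i^4$.

Let $\Theta(t)$ be the Taylor polynomial of $e^{-it/2}$ of degree $R_i^5$. In both exponentials replace $e^{-it}$ by $\Theta(t)/\overline\Theta(t)=e^{-i\vartheta(t)}$. On the relevant real range, $|\vartheta(t)-t|+|\vartheta'(t)-1|\le e^{-L}$. The resulting matrix $W_n$ is unitary. Let $f_n(s,w)$ be the smallest modulus of its eigenphases.

The function $f_n$ is $CR_i^4$-Lipschitz, and $f_n\le2L^{-\zeta}$ when $n$ is resonant. Clearing denominators in $\det(1-W_n)$ shows that $\{f_n=0\}$ is algebraic, of degree $R_i^{O(1)}$.

Consider a straight segment in $Y_0$, parametrized by $s$, with $|dw/ds|\le v_i$. Along it the entries of $du/ds$ are at least $c|x|^2-Cv_i|x|\ge cR_i^2$. The kick contributes at most $Cv_i$ to the Hermitian matrix $iW_n^{-1}dW_n/ds$. By the Hellmann–Feynman formula,

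$$\text{every eigenphase of }W_n\text{ decreases at a rate between }cR_i^2\text{ and }CR_i^4. \tag{9}$$

*Step 2: slow values of $s$.* We construct compact semialgebraic sets $Y_0\supset Y_1\supset\cdots$. Suppose $Y_{i-1}$ is given, with complexity $\mathcal C$.

Call $s$ *slow* if the following holds for each $(s,w)\in Y_{i-1}$ and each sign. There are arbitrarily small $\sigma>0$ and points $(s\pm\sigma,w')\in Y_{i-1}$ with $|w'-w|\le v_i\sigma$. Let $S_i$ be the set of $s\in[0,1]$ that are not slow. It has at most $\mathcal C^{O(1)}$ components.

For $s\in S_i$ select a point $w(s)$ at which the condition fails. At interior points of $S_i$ where $w$ is differentiable we have $|dw/ds|\ge v_i$, since otherwise the curve itself would supply the required points. Each coordinate of $w(s)$ lies in $[0,L]$ and takes all but finitely many values at most $\mathcal C^{O(1)}$ times. Hence $\int_{S_i}|dw/ds|\,ds\le L\mathcal C^{O(1)}$, and so $|S_i|\le L\mathcal C^{O(1)}/v_i$.

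Define

$$Y_i=\{(s,w)\in Y_{i-1}:\ \operatorname{dist}(s,S_i)\ge1/v_i,\ \ f_n(s,w)=0\text{ for some }n\in\mathcal A_i\}.$$

There are only $d+4$ stages, so $Y_i$ has complexity $R_i^{O(1)}$, with an exponent independent of $b$. Let $\mathcal E_L$ be the union of the $3/v_i$-neighborhoods of the sets $S_i$. Its measure is at most $\sum_iR_{i-1}^{O(1)-b/2}$, which is below $1/L$ for a suitable $b=b(d)$.

*Step 3: the dimension drops.* Let $Z$ be the part of $Y_{i-1}$ where no $f_n$ with $n\in\mathcal A_i$ vanishes. At a point of $Y_i$ the value $s$ is slow. By Eq. (9), a sufficiently short slow move from that point lands in $Z$. Thus $Y_i\subset\overline Z\setminus Z$, and either $Y_i$ is empty or $\dim Y_i<\dim Y_{i-1}$. It follows that $Y_{d+4}$ is empty.

*Step 4: approximate resonances lie near exact ones.* Suppose that $s\notin\mathcal E_L$ and that at $(s,w)$ every $\mathcal A_i$ contains a resonant site. We show by induction that $(s,w)$ lies within $L^{4Bi-\zeta}$ of a point of $Y_i$. This contradicts Step 3.

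The case $i=0$ is trivial. Let $\xi_0\in Y_{i-1}$ be the point from the previous stage, and let $n\in\mathcal A_i$ be resonant. Since $R_i^4\le L^{2B}$,

$$f_n(\xi_0)\le CL^{2B}L^{4B(i-1)-\zeta}.$$

Let $\xi_1$ minimize $f_n(\xi)+|\xi-\xi_0|$ over $Y_{i-1}$. Then $|\xi_1-\xi_0|\le f_n(\xi_0)$, so $\xi_1$ is within $L^{4Bi-\zeta}\le1/v_i$ of $(s,w)$. Its first coordinate is therefore slow, and at distance at least $2/v_i$ from $S_i$.

If $f_n(\xi_1)>0$, a slow move of the appropriate sign lowers $f_n$ by at least $cR_i^2\sigma$, by Eq. (9). It raises $|\xi-\xi_0|$ by at most $v_i\sigma$, which contradicts minimality. Hence $f_n(\xi_1)=0$ and $\xi_1\in Y_i$. ∎

### C. Induction on the length scale

Set

$$L_0=\lceil2h^{-\nu}\rceil,\qquad L_{j+1}=L_j^B,\qquad\mathcal E=\bigcup_j\mathcal E_{L_j}.$$

Then $|\mathcal E|\le h^\nu$. Fix $A$ by applying Proposition 1 with $\nu'=\nu\zeta+d$. Put $\gamma_0=h$ and $\gamma_{j+1}=\gamma_j(1-6/L_j)$, so that $\gamma_j\ge h/2$ for all $j$.

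Let $\psi\ne0$ be polynomially bounded. We call $x$ a *$\gamma$-peak* of $\psi$ if $|\psi(n)|\le e^{\gamma|n-x|}|\psi(x)|$ for all $n$. For fixed $n$, the function $e^{-\gamma|n-x|}|\psi(x)|$ attains its maximum. By the triangle inequality any maximizer is a $\gamma$-peak. Hence

$$|\psi(n)|\le\max_{\gamma\text{-peaks }x}e^{-\gamma|n-x|}|\psi(x)|. \tag{10}$$

**Proposition 3.** *Let $s\in\Omega$, $0\le k\le\kappa$ and $W=e^{i\theta}U$, with $\theta$ and $y$ arbitrary.*

*a) If $W\psi=\psi$, then for every $j$ each $\gamma_j$-peak is $L_j$-resonant.*

*b) Suppose that $(1-zW)\psi$ is supported at the origin, with $0\le1-z\le\frac14L_J^{-\zeta}$. Then for $j\le J$ each $\gamma_j$-peak with $|x|>2L_j$ is $L_j$-resonant.*

*Proof.* We treat both cases together, with $z=1$ in case a). Let $x$ be one of the peaks in question, let $L=L_j$, and normalize $\psi(x)=1$.

If $\Phi$ is a contraction supported in $\Lambda_{L/2}(x)$, then $(1-zW)\Phi\psi=z[\Phi,W]\psi$. Moreover, Duhamel's formula and Eq. (4) give $\|(U-U_{L,x})\Phi\psi\|\le e^{-L/4}\|\Phi\psi\|$, since $k\le L^{1/2}$. So $\Phi\psi$ is an approximate eigenvector of the box, and $x$ is $L$-resonant as soon as

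$$\|\Phi\psi\|\ge\tfrac12,\qquad\|[\Phi,W]\psi\|\le\tfrac18L^{-\zeta}. \tag{11}$$

For $j=0$ we take the operator of Proposition 1, centered at $x$. On $\Lambda_{2/h}(x)$ we have $|\psi|\le e^2$. This region contributes at most $Ch^{\nu'-d/2}$ to $[\Phi,W]\psi$. By Eq. (4) and $\kappa=o(1/h)$, the remaining sites contribute $O(h^\infty)$. Also $|(\Phi\psi)(x)|\ge1-Ch^{\nu'-d/2}$. Thus Eq. (11) holds.

Assume the statement for $j$, and let $x$ be a $\gamma_{j+1}$-peak, with $|x|>2L_{j+1}$ in case b). Take $R$ from Proposition 2 at scale $L_j$. The shell $R\le|n-x|\le R^2$ contains no $\gamma_j$-peak. In case b) this uses that the shell is farther than $2L_j$ from the origin.

Let $3R\le|n-x|\le5R$, and apply Eq. (10) with $\gamma_j$. Each $\gamma_j$-peak $x'$ satisfies $|\psi(x')|\le e^{\gamma_{j+1}|x'-x|}$. A peak with $|x'-x|<R$ therefore contributes at most $e^{-2\gamma_jR+\gamma_jR}$. A peak with $|x'-x|>R^2$ contributes at most

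$$\exp\big(5\gamma_jR-6\gamma_j|x'-x|/L_j\big)\le e^{-\gamma_jR}.$$

Hence $|\psi(n)|\le e^{-hR/2}$ for $3R\le|n-x|\le5R$.

Now let $\Phi$ be the indicator of $\Lambda_{4R}(x)$, so that $\|\Phi\psi\|\ge1$. The sites just estimated contribute at most $CR^{d/2}e^{-hR/2}$ to $[\Phi,W]\psi$. All other sites are at distance at least $R$ from the boundary of the box. By Eq. (4) and $|\psi(n)|\le e^{h|n-x|}$, they contribute at most $e^{-R/2}$. Since $hR/2\ge L_j^2$, the total is below $e^{-L_j}$. This gives Eq. (11) at scale $L_{j+1}$. ∎

## II. Spectrum and eigenstates

We now prove Theorem 1b). Fix $y$ and $k\le\kappa$. At scale $L=L_j$, call a site *central* if $|x|\le L^2$ and *far* if $L^3\le|n|\le L^{3B}$.

The eigenphases of a box can be labeled analytically in $s$. Their speeds are expectation values of $Q_a$. These are at most $CL^4$ for a central box, and between $c|n|^2$ and $C|n|^2$ for a far box. The difference of a far and a central eigenphase is thus monotone, with speed comparable to $|n|^2$. It lies within $2L^{-\zeta}$ of $2\pi\mathbb Z$ on a set of $s$ of measure at most $CL^{-\zeta}$.

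There are at most $CL^{3Bd+4d}$ such pairs, so the total measure is below $1/L$. By the Borel–Cantelli lemma, almost every $s$ has the following property for all $j\ge j_0(s)$: no $\theta$ makes both a central site and a far site $L_j$-resonant. By Fubini's theorem this holds for almost every $(s,k)\in\Omega\times[0,\kappa]$. Fix such a pair.

Put $\gamma=h/2$, and let $\psi\neq0$ be a polynomially bounded solution of $e^{i\theta}U\psi=\psi$. A $\gamma$-peak is a $\gamma_j$-peak for every $j$, so by Proposition 3 it is resonant at every scale. A site that is central at one scale is central at all later scales, and consecutive far regions adjoin. Therefore, for $j\ge j_0$,

$$\text{if }\psi\text{ has a }\gamma\text{-peak with }|x|\le L_j^2,\text{ it has none with }|x|\ge L_j^3. \tag{12}$$

So $\psi$ has finitely many peaks, and Eq. (10) gives $|\psi(n)|\le C_\psi e^{-\gamma|n|}$.

Let $\Sigma_{nx}$ be the spectral measures of $U$, and put $\Sigma=\sum_n(1+|n|)^{-d-1}\Sigma_{nn}$. At $\Sigma$-almost every point of the spectrum, $n\mapsto d\Sigma_{nx}/d\Sigma$ is a nonzero polynomially bounded solution for some $x$. That point is then an eigenvalue. Since there are only countably many eigenvalues, the spectrum is pure point.

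It remains to bound the moments. Let $\{\psi_\alpha\}$ be an orthonormal eigenbasis. Take $L=L_j$ with $j\ge j_0$, and sites with $|x|\le L^2/2$ and $2L^3\le|n|\le2L^{3B}$. Let $I$ index the eigenvectors that have no central $\gamma$-peak. Eqs. (10) and (12), together with $\sum_\alpha|\psi_\alpha(x')|^2=1$, give

$$\sum_{\alpha\in I}|\psi_\alpha(x)|^2\le\sum_{|x'|>L^2}e^{-2\gamma|x-x'|}\le e^{-2L},\qquad \sum_{\alpha\notin I}|\psi_\alpha(n)|^2\le\sum_{|x'|<L^3}e^{-2\gamma|n-x'|}\le e^{-2L}.$$

By the Cauchy–Schwarz inequality, for each $x$ and all large $|n|$,

$$\sup_t|\langle\delta_n,U^t\delta_x\rangle|\le2\exp\big(-(|n|/2)^{1/(3B)}\big).$$

All moments are therefore bounded in time. ∎

## III. Quantum diffusion

We first prove Theorem 1a), which has no exceptional values of $k$ or $y$. Given $t$, let $j$ be the least index with $L_j\ge10\log(t+1)$. Put

$$\eta=(t+4L_j^\zeta)^{-1},\qquad z=1-\eta,\qquad\psi=(1-zW)^{-1}\delta_0.$$

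Then $\|\psi\|\le1/\eta$.

For each $\theta$, take $R$ from Proposition 2 at scale $L_j$, centered at the origin. By Proposition 3b) there is no $\gamma_j$-peak with $R\le|n|\le R^2$. Eq. (10) gives $|\psi(n)|\le\eta^{-1}e^{-hR}$ for $3R\le|n|\le5R$.

Let $\chi$ be the indicator of $\{|n|>4R\}$. We have $(1-zW)\chi\psi=z[\chi,W]\psi$. Estimating the commutator as in Proposition 3 gives $\|\chi\psi\|\le\eta^{-2}e^{-L_j}$.

The vector $z^tU^t\delta_0$ is the $t$-th Fourier coefficient of $\psi$ as a function of $\theta$. Since $z^{-t}\le e$ and $4R\le L_{j+1}$, we obtain

$$\|1_{\{|n|>L_{j+1}\}}U^t\delta_0\|\le e\,\eta^{-2}e^{-L_j}\le e^{-L_j/2}.$$

Eq. (4) with $\varphi=|n|/(1+\kappa t)$ gives $\|\,|n|^2U^t\delta_0\|\le C(1+\kappa t)^2\le e^{L_j/2}$. By the Cauchy–Schwarz inequality, $\langle p^2(t)\rangle\le L_{j+1}^2+1$. Finally

$$L_{j+1}\le\max\{L_0^B,(10\log(t+1))^{B^2}\},$$

which proves Eq. (3). ∎

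We turn to Theorem 2. It rests on a stable accelerator mode, whose long quantum lifetime is well known in one dimension [10,20].

*Step 1: the accelerated frame.* Let $g=(2\pi/\tau_1,0,0)$. On $L^2(\mathbb R^3)$ consider

$$\mathcal U_g=e^{-iQ(-i\nabla)}e^{-i(kV(q)+g\cdot q)}.$$

Let $\operatorname{Per}$ denote summation over translates by $2\pi\mathbb Z^3$. For integer $t$, moving $e^{itg\cdot q}$ through the kinetic factor produces only a phase and a translation by $2\pi t$ in $q_1$. Hence, for Schwartz $f$ and up to a phase,

$$U\operatorname{Per}(e^{itg\cdot q}f)=\operatorname{Per}(e^{i(t+1)g\cdot q}\,\mathcal U_gf). \tag{13}$$

*Step 2: a quasimode.* We have $kV+g\cdot q=s^{-1}(KV+2\pi q_1/a_1)$. The bracket has a critical point $q_*=(q_1^*,0,0)$ with $K\sin q_1^*=2\pi/a_1$ and $\cos q_1^*<0$. Its Hessian there is $\mu$ times the identity, with $\mu=(K^2-4\pi^2/a_1^2)^{1/2}$. We take $K$ so close to $2\pi/a_1$ that all $a_i\mu<4$.

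Put $q=q_*+\sqrt s\,x$. Up to a phase, $\mathcal U_g$ has an asymptotic expansion in $\sqrt s$ on Schwartz functions of $x$. The leading term is

$$\mathcal U_0=e^{\frac i2\sum a_i\partial_i^2}\,e^{-\frac i2\mu\sum x_i^2},$$

and each later term is $\mathcal U_0$ composed with multiplication by a polynomial.

The operator $\mathcal U_0$ quantizes a product of elliptic linear maps, with angles given by $2\cos\omega_i=2-a_i\mu$. It has an eigenbasis of Hermite polynomials times a fixed complex Gaussian $G$. The eigenvalues are $\lambda_0e^{-i\alpha\cdot\omega}$, $\alpha\in\mathbb N_0^3$. Each $\omega_i$ increases strictly with $\mu$, so $\lambda_0$ is simple for all but countably many $K$.

For those $K$, the Rayleigh–Schrödinger equations can be solved at every order within the polynomial multiples of $G$. Truncating the series gives $f=G+O(\sqrt s)$ and a number $\lambda_s$ with $\mathcal U_gf-\lambda_sf=O(s^{\nu+1})$ in every Schwartz seminorm in $x$. By unitarity we may take $|\lambda_s|=1$.

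*Step 3: the overlap with $\delta_0$.* Normalize $f$ in $L^2(dq)$ and put $\phi_t=\operatorname{Per}(e^{itg\cdot q}f)$. By Eq. (13), $U\phi_t$ equals a phase times $\phi_{t+1}$, with an error $O(s^{\nu+1})$ uniform in $t$.

The momentum amplitudes of $\phi_t$ are $\hat f(n-tg)$. They obey $|\hat f(n)|\le C_js^{3/4}(1+\sqrt s\,|n|)^{-j}$ for every $j$. Also $|\hat f(0)|\ge cs^{3/4}$, because $\int G\ne0$. Therefore $\|\phi_t\|\le C$ and

$$|\langle\phi_t,U^t\delta_0\rangle|\ge cs^{3/4}-Cts^{\nu+1}\ge c's^{3/4},\qquad t\le s^{-\nu}.$$

For $t\ge1$, the part of $\phi_t$ in $|n|<t|g|/2$ is $O(s^\infty)$. Hence $\langle p^2(t)\rangle\ge cs^{3/2}t^2|g|^2$, and $|g|=2\pi/(a_1s)$ gives Theorem 2. ∎

At times of order $s^{-\nu}$ this is incompatible with Eq. (3) for any fixed $C_0$, once $\nu$ is large and $s$ is small. The power $h^{-1}$ in the range of Theorem 1a) therefore cannot be improved.

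## IV. Effect of correlations: comparison with random kinetic phases

With independent random phases the model contains no periods, and the simulations of Ref. [8] give the single value $k_c\approx2.4$. The deterministic simulations use $\tau=\alpha a$ with two choices of $a$:

* Method 1: $a=(\lambda^{-2},\lambda^{-1},1)$, with $\lambda$ the real root of $\lambda^3=\lambda+1$.
* Method 2: $a=(\sigma^{-1},1,\sigma)$, with $\sigma$ the golden mean.

**Corollary.** *Consider the model (2).*

*a) For any $a\in(0,\infty)^3$ and $\nu\ge2$ there is $c>0$ such that*

$$k_c(\alpha a)\ge c\,\alpha^{-1}\log^{-8}(1/\alpha)$$

*for all $\alpha\in(0,\alpha_0)$ outside a set of measure $O(\alpha_0^\nu)$, as $\alpha_0\to0$.*

*b) For large $k_0$, the inequality $k_c(\alpha a)\ge k_0$ holds on a subset of $\alpha\in(0,\infty)$ of lower density at least*

$$c\,(k_0\log^8k_0)^{-3}\ \text{ for Method 1},\qquad c\,(k_0\log^8k_0)^{-2}\ \text{ for Method 2}.$$

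*Proof.* For a), apply Theorem 1 to each dyadic interval of $\alpha$, with $\Gamma=2\max a_i/\min a_i$, and add the exceptional measures.

For b), choose $h$ so that $\kappa=k_0$. Then $h\ge c/(k_0\log^8k_0)$. Apply Theorem 1 with $\Gamma=4$ and $\nu=4$ to each unit interval of $\alpha$. This discards a density of at most $h^4$.

In Method 1 the entries of $a$ are rationally independent, so $\alpha a$ is equidistributed modulo $2\pi$. It lies in $[h,2h]^3$ with density $(h/2\pi)^3$.

In Method 2 the first two entries are rationally independent and $a_3=a_1+a_2$. The pair $(\tau_1,\tau_2)$ lies in $[h,2h]^2$ modulo $2\pi$ with density $(h/2\pi)^2$, and then $\tau_3\in[2h,4h]$ modulo $2\pi$. Subtracting $h^4$ gives both bounds. ∎

There is no conflict with the value $k_c\approx2.3$. Ref. [8] retains only those $\alpha\in(10,20)$ for which the continued fractions of $\tau_i/\pi$ have entries below 12. That rule discards the periods treated here. The triple for which $k_c\approx3.3$ was reported is, up to a permutation, the point $\alpha=1$ of Method 1. Part a) shows that $k_c$ diverges along most of the same ray as $\alpha\to0$.

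## V. Conclusions

We have proved that the deterministic 3d kicked rotor has an insulating phase. Near the principal resonances, and for most periods, this phase reaches kicking strengths of order $h^{-1}\log^{-8}(1/h)$. Correlations in the kinetic phases can therefore raise the critical strength without bound. At strengths of order $1/h$ the uniform bound on the energy can fail, so its range is determined up to a logarithmic factor.

Our bounds on $k_c$ are lower bounds only. Theorem 2 concerns long but finite times and does not show that $k_c$ is finite. The metallic phase, the critical exponent and the law $\langle p^2\rangle\propto t^{2/3}$ are not proved here. Nor do our results cover the particular periods simulated in Ref. [8].

## References

[1] G. Casati, B. V. Chirikov, F. M. Izrailev and J. Ford, Lect. Notes Phys. **93**, 334 (1979).

[2] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

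[3] J. Bourgain, Ann. of Math. **156**, 249 (2002).

[4] Y. Shi and L. Wen, arXiv:2611.18320.

[5] W. Jian, Y. Shi and D. Yan, arXiv:2612.36474.

[6] G. Casati, I. Guarneri and D. L. Shepelyansky, Phys. Rev. Lett. **62**, 345 (1989); J. Chabé et al., ibid. **101**, 255702 (2008); C. Tian, A. Altland and M. Garst, ibid. **107**, 074101 (2011).

[7] OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026), github.com/openai/math.

[8] J. Wang and A. M. García-García, *Anderson transition in a three dimensional kicked rotor*, arXiv:0808.4039.

[9] S. Notarnicola, F. Iemini, D. Rossini, R. Fazio, A. Silva and A. Russomanno, arXiv:1709.05657.

[10] S. Fishman, I. Guarneri and L. Rebuzzini, J. Stat. Phys. **110**, 911 (2003).

[11] N. N. Nekhoroshev, Russ. Math. Surveys **32**(6), 1 (1977).

[12] D. M. Leitner and P. G. Wolynes, Phys. Rev. Lett. **79**, 55 (1997); V. Ya. Demikhovskii, F. M. Izrailev and A. I. Malyshev, arXiv:quant-ph/0205062.

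[13] J. R. Schmidt, A. Bäcker and R. Ketzmerick, arXiv:2307.06717.

[14] P. Lochak, Russ. Math. Surveys **47**(6), 57 (1992); P. Lochak and A. I. Neishtadt, Chaos **2**, 495 (1992).

[15] T. Mori, T. Kuwahara and K. Saito, arXiv:1509.03968; D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, arXiv:1509.05386.

[16] J. Bourgain, Geom. Funct. Anal. **17**, 682 (2007); S. Jitomirskaya, W. Liu and Y. Shi, arXiv:1908.03805.

[17] A. Daniilidis and D. Drusvyatskiy, arXiv:1412.8581.

[18] S. Jitomirskaya and W. Liu, Ann. of Math. **187**, 721 (2018).

[19] S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed. (Springer, 2006), Chap. 14; J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Chap. 2.

[20] J. D. Hanson, E. Ott and T. M. Antonsen, Phys. Rev. A **29**, 819 (1984).
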